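\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\setlist{itemsep=2pt,topsep=4pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prb}{\mathbb P}
\newcommand{\ind}[1]{\mathbf 1\{#1\}}
\newcommand{\ruin}{\operatorname{ruin}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\proc}[1]{\textnormal{\scshape #1}}
\newcommand{\calF}{\mathcal F}
\newcommand{\calL}{\mathcal L}
\title{The Space Complexity of Matching-Size Estimation\\in Random-Order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that $\Theta(\log^2n/\log\log n)$ bits are necessary and sufficient to estimate the maximum matching size of a graph within a large constant factor, in one pass over its edges in random order. More generally, there are absolute constants $C,c>0$ such that the space complexity of an $\alpha$-approximation is
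\[
 \Theta\!\left(\frac{\log^2n}{\log(\alpha\log n)}\right)
 \qquad\text{for all }C\le\alpha\le n^c .
\]

Farhadi, Hajiaghayi, and Monemizadeh (2026) obtained a constant factor with $O(\log^2n)$ bits and asked whether $O(\log n)$ bits suffice. Our algorithm improves their space bound to the optimal one, and our lower bound answers their question negatively.

The algorithm is a recursive sampler of depth $O(\log n/\log\log n)$, whose main part is analyzed directly in random order by exchanging samples. The lower bound shows that a small memory can use only subtrees of small pathwidth. It then constructs two random graphs that agree on all such trees and have very different matching sizes.
\end{abstract}

\section{Introduction}

How many vertex names must a streaming algorithm hold at one time in order to estimate the size of a maximum matching? For edges in random order, the small-space algorithms for general graphs test a vertex by recursively testing its neighbors. They keep a stack of about $\log n$ names, and so use $\log^2n$ bits. We determine how much of this memory is needed.

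Kapralov, Khanna, and Sudan~\cite{KKS} gave the first such algorithm, with polylogarithmic space and approximation factor. Kapralov, Mitrovi\'c, Norouzi-Fard, and Tardos~\cite{KMNT}, abbreviated KMNT, used $O(\log^2n)$ bits to reach a constant factor from independent edge samples and a factor $O(\log^2n)$ in random order. Farhadi, Hajiaghayi, and Monemizadeh~\cite{FHM}, abbreviated FHM, recently reached a constant factor in random order, again with $O(\log^2n)$ bits. They left open whether a constant number of words is enough.

\subsection{Our results}

Let $\nu(G)$ be the maximum matching size of a simple graph $G=([n],E)$, and let $m=|E|$. An \emph{$\alpha$-estimator} reads a uniformly random permutation of $E$ once and outputs a number $\widehat\nu$ such that, for every $G$,
\[
 \Prb\{\nu(G)/\alpha\le\widehat\nu\le\nu(G)\}\ge2/3 .
\]
We write $\log$ for $\log_2$ and assume $n\ge4$.

\begin{theorem}[Upper bound]\label{thm:upper}
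There is an absolute constant $C$ such that, for every $\alpha\ge C$, there is an $\alpha$-estimator that uses
\[
 O\!\left(\log n+\frac{\log^2n}{\log(\alpha\log n)}\right)
\]
bits and $O((m+1)\log n)$ word operations on every execution. It is not given $m$. In particular, $O(\log^2n/\log\log n)$ bits suffice for a constant factor.
\end{theorem}

\begin{theorem}[Lower bound]\label{thm:lower}
There is an absolute constant $c>0$ such that, for all large $n$ and all $1\le\alpha\le n^c$, every $\alpha$-estimator uses $\Omega(\log^2n/\log(\alpha\log n))$ bits. This holds even if it is given $m$.
\end{theorem}

The bounds match for $C\le\alpha\le n^c$. Thus a polylogarithmic factor costs as much memory as a large constant factor, and $O(\log n)$ bits give no factor of the form $n^{o(1)}$. Table~\ref{tab} compares the results. We have not optimized $C$, and we do not claim the explicit value $2^{28}$ obtained in~\cite{FHM}.

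\begin{table}[ht]
\centering\small
\begin{tabular}{@{}llll@{}}
\toprule
Result & Input model & Approximation & Space (bits)\\
\midrule
KKS~\cite{KKS} & Random order & $\operatorname{polylog}n$ & $\operatorname{polylog}n$\\
KMNT~\cite{KMNT} & Independent samples & $O(1)$ & $O(\log^2n)$\\
KMNT~\cite{KMNT} & Random order, $m\ge3n$ & $O(\log^2n)$ & $O(\log^2n)$\\
FHM~\cite{FHM} & Random order & $O(1)$ & $O(\log^2n)$\\
\midrule
This paper & Random order & $C$ & $\Theta(\log^2n/\log\log n)$\\
This paper & Random order & $C\le\alpha\le n^c$ & $\Theta(\log^2n/\log(\alpha\log n))$\\
\bottomrule
\end{tabular}
\caption{Space for estimating the matching size in one pass.}\label{tab}
\end{table}

\paragraph{Computational model.}
The algorithm runs in the model of~\cite{FHM}: a RAM with $\Theta(\log n)$-bit words and fresh fair random bits. The lower bound charges only the memory kept between consecutive edges. It allows nonuniform algorithms, a free clock, and a free read-only random string.

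\subsection{Related work}

\paragraph{Recursive sampling.}
Stopping a test when its recursive calls have used a fixed fraction of its budget is an idea of KMNT~\cite{KMNT}. Estimating a mean reward by counting completed experiments, and handling unknown length on disjoint blocks, follow~\cite{FHM}. Lemma~\ref{lem:switch} is a multiplicative variant of the streaming switching lemmas~\cite{JT,Dinur,SOS}.

\paragraph{Distributed algorithms.}
In graphs of maximum degree $\Delta$, a constant approximation of vertex cover takes $\Theta(\log\Delta/\log\log\Delta)$ rounds. The lower bound is due to Kuhn, Moscibroda, and Wattenhofer~\cite{KMW}, and the upper bound to Bar-Yehuda, Censor-Hillel, and Schwartzman~\cite{BCS}. Our filter uses the dichotomy of~\cite{BCS}: in each round a vertex either gains load or loses most of its neighbors. Our hard graphs, like those of~\cite{KMW,KMNT}, hide each layer under a denser one. Round bounds do not imply space bounds here. A stream has too few samples for a direct simulation, and a single stored vertex can walk arbitrarily far.

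\paragraph{Lower bounds.}
The random-order lower bounds of Assadi and Sundaresan~\cite{AS} concern ratios close to one. We split messages into fixed and spread parts by the density-restoring partition of G\"o\"os, Pitassi, and Watson~\cite{GPW}. Fei, Minzer, and Wang~\cite{FMW} use such a decomposition for streaming Max-Cut and show that the fixed edges form a forest. We need in addition a bound on the pathwidth of this forest.

\section{Our approach and techniques}

\paragraph{Lifetimes.}
A test of a vertex $v$ reads one edge per step and tests each neighbor that it meets. It dies when its children have used more than half as many steps as it has. The number of steps is its \emph{lifetime}. The reward of an edge is the smaller lifetime of its endpoints, and the mean reward is our proxy for $\nu(G)$.

\paragraph{Truncating the recursion.}
Cutting the recursion at odd and even depths gives increasing lifetimes $L^j$ and decreasing lifetimes $H^j$. We want $L^j$ to grow by a factor $K=\log^{\Omega(1)}n$ in most rounds. If it does not, then either the reward is already large, or some neighbors' lifetimes $H^j$ have just decreased. We therefore need few such decreases. A preliminary \emph{filter} supplies starting values $H^0$ that are too large by at most a factor $2^{O(\log^{0.7}n)}$. Only $O(\log^{0.7}n)$ scales of decrease then matter.

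\paragraph{Random order.}
The filter reads a polylogarithmically small fraction of the stream, so a switching lemma reduces its analysis to independent samples. The main recursion reads a constant fraction. Its analysis uses only pointwise inequalities and exchanges of samples, and both remain valid without replacement.

\paragraph{The lower bound.}
We show that an algorithm's view of the graph is essentially a forest of edges that it has singled out. With $s$ bits it can return to only $O(s/\log n)$ vertices of each tree at a time, so the forest has pathwidth $O(s/\log n)$. We then build two random graphs with $k=\Theta(\log n/\log(\alpha\log n))$ layers that agree on all forests of pathwidth below about $k/2$.

\section{The recursive streaming sampler}\label{sec:sampler}

In Sections~\ref{sec:sampler}--\ref{sec:estimate}, $\bar m$ is a power of two larger than a suitable absolute constant, and $G$ has $m$ edges, where $\bar m\le m\le4\bar m$. Put $\nu=\nu(G)$, $\Lambda=\log\bar m$, and $h=\lfloor\bar m/10^4\rfloor$. The sampler has two modes. The \emph{filtered mode} uses
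\begin{gather*}
 d=\lceil0.1\log\Lambda\rceil,\qquad K=2^d,\qquad
 \epsilon=2^{-\lceil0.6\log\Lambda\rceil},\qquad \Gamma=8^{K/\epsilon},\\
 I=\lfloor\Lambda-6\log\Lambda\rfloor,\qquad h_0=2^I,\qquad h_1=h_0/\Gamma^4,\qquad
 N_0=\lceil\log_Kh\rceil+\lceil\log(h/h_1)\rceil .
\end{gather*}
In the \emph{plain mode}, $K\ge2$ is any integer and $N_0=\lceil\log_Kh\rceil$. Let $D$ be the least integer such that $D+1$ is a power of two, $D\ge100N_0$, and, in the filtered mode, $D\ge K\ln\Gamma$. Since $\log\Gamma=O(\Lambda^{0.7})$, we have $D=O(\Lambda/\log\Lambda)$ in the filtered mode. In the plain mode $D=O(1+\Lambda/\log K)$.

\subsection{The filter}

The filter gives a vertex $v$ random weights $1=\pi_0\ge\pi_1\ge\dots\ge\pi_I$. It uses three mutually recursive procedures. A \emph{threshold} is a uniform multiple of $8^{-I}$ in $[0,1)$.

\begin{description}
\item[$\proc{Visit}(w,c)$.] Draw a threshold $U$. Compute fresh weights for $w$ in order, stopping at $\pi_c$ or at the first $\pi_i\le U$. Return the \emph{cost} $\sum_{i\le c}2^i\ind{\pi_i>U}$.
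\item[$\proc{Scan}(v,N,\pi,c)$.] Read $N$ edges. For each edge of the form $vw$, call $\proc{Visit}(w,c)$ with probability $\pi$. Stop and \emph{succeed} as soon as the total cost reaches $2^c$. Otherwise fail.
\item[\proc{Step} $i$, for $0\le i<I$.] If $\pi_i=0$, set $\pi_{i+1}=0$. Otherwise let $c=\max\{0,i-d\}$ and do the following.
\begin{enumerate}
\item If $\proc{Scan}(v,2^i,\pi_i,c)$ succeeds, set $\pi_{i+1}=\pi_i/8$; this is a \emph{strike}. If it fails, set $\pi_{i+1}=\pi_i$.
\item If $i\ge d$ and $\proc{Scan}(v,2^c,\epsilon\pi_c,c)$ succeeds, reset $\pi_{i+1}$ to $0$; this is a \emph{kill}.
\end{enumerate}
\end{description}

The \emph{filter lifetime} $A$ of $v$ is $2^i$ for the first $i\le I$ with $\pi_i<1/\Gamma$. It is $\infty$ if there is no such $i$. In the plain mode there is no filter, and $A=\infty$.

A \emph{filter root} reads an edge $uv$, draws thresholds $U_u,U_v$, and computes the two weight sequences in lockstep until one falls to its threshold. Its reward is
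\[
 Q_A=\sum_{i\le I}2^i\ind{\pi_i(u)>U_u,\ \pi_i(v)>U_v}\in[1,2h_0].
\]

\subsection{Lifetimes and roots}

We define lifetimes on a tree of \emph{cells}, each of which holds an edge. A \emph{node} has its own coins and a tape of cells for one run of the filter. It also has \emph{slots} $1,2,\ldots$ and an extra slot $*$, used only in the analysis. A slot consists of a fair on/off coin, one cell, and a child node.

Suppose a node is assigned the vertex $v$. A slot $b$ is \emph{active} if it is on and its cell holds an edge $vw$. Its child is then assigned $w$. For any quantity $F$ defined at nodes, let $F_b$ be its value at that child if $b$ is active, and $0$ otherwise. Put
\[
 \ruin(X_1,X_2,\ldots)=\min\{t:X_1+\dots+X_t>t/2\},
\]
with $\min\varnothing=\infty$. At every node define
\[
 H^0=A,\qquad L^j=\ruin(H^j_1,H^j_2,\ldots),\qquad
 R^{j+1}=\ruin(L^j_1,L^j_2,\ldots),\qquad H^{j+1}=\min\{A,R^{j+1}\}.
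\]
The function $\ruin$ is nonincreasing in each argument, and $H^1\le H^0$. By induction, for all contents of the cells,
\begin{equation}\label{eq:mono}
 H^{j+1}\le H^j,\qquad L^{j+1}\ge L^j,\qquad R^{j+2}\le R^{j+1}.
\end{equation}

A \emph{root} chooses $j$ uniformly from $\{0,\ldots,D\}$, reads an edge, orients it at random as $(u,v)$, and assigns $u$ and $v$ to two new nodes. Its reward is
\[
 Q=\min\{L^j(u),H^{j+1}(v),h\}.
\]

The algorithm fills a cell with the next stream edge when it needs that cell. It evaluates a lifetime in steps, and step $t$ decides whether the lifetime equals $t$. For a ruin time it keeps $S_{t-1}=X_1+\dots+X_{t-1}$, opens slot $t$, and runs an active child for at most $\lfloor t/2\rfloor-S_{t-1}$ steps. This either determines $X_t$ or shows that ruin occurs at $t$. For $H^j$ it also computes $\pi_i$ at step $t=2^i$. A root alternates the steps of its two endpoints. No cell is read twice.

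\begin{lemma}[Work and stored state]\label{lem:work}
Filter step $i$ reads at most $4\cdot2^i$ edges, and $t$ steps of a lifetime read at most $10t$ edges, including all recursive calls. Hence a filter root reads at most $9Q_A$ edges and a root at most $21Q$. Each uses $O(D\log n)$ bits.
\end{lemma}
\begin{proof}
Use induction on $i$. A visit of cost $X$ reads at most $4\min\{X,2^c-1\}$ edges. The visits of one scan therefore read at most $8(2^c-1)\le8\cdot2^{i-d}$ edges. Step $i$ reads at most $2\cdot2^i+16\cdot2^{i-d}\le4\cdot2^i$.

The children of a call with $t$ steps take at most $t/2$ steps in total, so the whole recursion takes at most $2t$. A call reads one edge per step, and its filter reads at most four more per step on average.

The stack has $O(D)$ lifetime frames, followed in the filtered mode by $O(I/d)=O(D)$ filter frames. A frame holds a vertex, a constant number of counters, a threshold, and an $I$-bit record of strikes.
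\end{proof}

\section{The filter under independent samples}

In this section all edges read are independent and uniform. Put
\[
 p_i(v)=\E[\pi_i(v)],\qquad \ell_i(v)=\frac{2^i}m\sum_{w\sim v}p_i(w),\qquad
 y(v)=\sum_{i\le I}p_i(v)\ell_i(v),\qquad \mu_A=\epsilon\,\E[Q_A].
\]
Give edge $uv$ the weight $m^{-1}\sum_i2^ip_i(u)p_i(v)$. The total weight is $\E[Q_A]$, and the weighted degree of $v$ is $y(v)$. Note that $\ell_{i+1}\le2\ell_i$.

\begin{lemma}[Scans]\label{lem:scan}
Let $\beta=N\pi2^{-c}$. Then $\proc{Scan}(v,N,\pi,c)$ fails with probability at most $e^{-\beta\ell_c}$. If $\beta\sum_{a\le c}\ell_a\le1/2$, it succeeds with probability at most $12\beta\sum_{a\le c}2^{a-c}\ell_a$.
\end{lemma}
\begin{proof}
Each of the $N$ samples gives a cost of at least $2^c$ with probability $\pi2^{-c}\ell_c$. This proves the first bound. Without early stopping, the total cost divided by $2^c$ has mean $\beta\sum_{a\le c}\ell_a$. Since $(\sum_{i\le a}2^i)^2\le3\sum_{i\le a}4^i$, its variance is at most $3\beta\sum_{a\le c}2^{a-c}\ell_a$. Apply Chebyshev's inequality.
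\end{proof}

\begin{proposition}[Filter bounds]\label{prop:filter}
Every vertex $v$ satisfies $y(v)\le3/\epsilon$ and $\Prb\{A(v)<\infty\}\le80\epsilon\,y(v)$. Consequently $\mu_A\le6\nu$ and $\sum_v\Prb\{A(v)<\infty\}\le160\mu_A$.
\end{proposition}
\begin{proof}
Fix $v$. Put $x_i=\pi_i\ell_i$ and $\Sigma=\sum_{i\le I}x_i$, so that $y=\E[\Sigma]$.

\emph{The load.} The strike scan of step $i$ has $\beta\ell_c=2^{i-c}\pi_i\ell_c\ge x_i$. We always have $x_{i+1}\le2x_i$, and a strike gives $x_{i+1}\le x_i/4$. Thus, given the past,
\[
 \E[x_{i+1}^2]\le x_i^2/16+4x_i^2e^{-x_i}\le x_i^2/16+3 .
\]
Since $x_0\le1$, it follows that $\E[x_i^2]\le4$ for all $i$. The terms of $\Sigma$ exceeding $\sqrt\Lambda$ therefore contribute at most $4(I+1)/\sqrt\Lambda$ to $y$.

Consider the terms $x_c\le\sqrt\Lambda$. If the kill scan with parameter $c$ is executed, it succeeds with conditional probability at least $1-e^{-\epsilon x_c}\ge\epsilon x_c/2$. At most one kill occurs, so these terms contribute at most $2/\epsilon$. At most $d+1$ indices with $\pi_c>0$ have no kill scan, and they contribute at most $(d+1)\sqrt\Lambda$. As $1/\epsilon\ge\Lambda^{0.6}$, we get $y\le3/\epsilon$.

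\emph{Kills.} A kill scan has $\beta\ell_a=\epsilon\pi_c\ell_a\le\epsilon x_a$ for $a\le c$. It can violate the hypothesis of Lemma~\ref{lem:scan} only if $\epsilon\Sigma>1/2$, which has probability at most $2\epsilon y$. The conditional success probabilities of the other kill scans sum to at most $12\epsilon\sum_c\sum_{a\le c}2^{a-c}x_a\le24\epsilon\Sigma$. So a kill has probability at most $26\epsilon y$.

\emph{Strikes.} Each strike divides the weight by at least eight. Hence
\[
 \sum_{i\text{ a strike}}\pi_i\sum_{a\le i}\ell_a\le\tfrac87\Sigma ,
\]
and at most $3K\Sigma$ strikes occur at steps with $K\pi_i\sum_{a\le i}\ell_a>1/2$. At every other step, Lemma~\ref{lem:scan} bounds the conditional probability of a strike by $12\cdot2^{i-c}\sum_{a\le c}2^{a-c}x_a$. For each $c$, the factors $2^{i-c}$ of the steps using $c$ sum to at most $2K$. These probabilities thus sum to at most $48K\Sigma$, and the expected number of strikes is at most $51Ky$.

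If $A<\infty$, there is a kill or there are more than $K/\epsilon$ strikes. Markov's inequality gives $\Prb\{A<\infty\}\le77\epsilon y$. Finally, $\sum_vy(v)=2\E[Q_A]$, and $G$ has a vertex cover of size $2\nu$.
\end{proof}

\section{Two tools for a random permutation}

\subsection{Probes}

A \emph{probe} adaptively inspects at most $m/2$ cells, and it may look at any coins. We run it by filling each newly inspected cell with the next edge of a uniform permutation. A function of the cells and coins is \emph{local} if some probe determines it for all contents of the cells.

\begin{lemma}[Probes]\label{lem:probe}
The distribution of a local function does not depend on the probe used to determine it. It is unchanged when two slots of a node are exchanged, together with their subtrees.
\end{lemma}
\begin{proof}
Fix the coins and run two probes one after the other, reusing filled cells. Consider a pair of compatible transcripts that together put $k$ distinct edges in $k$ cells. It occurs with probability $1/(m(m-1)\cdots(m-k+1))$, whichever probe runs first, and no other pair occurs. So each probe has the same distribution as when it runs alone. If they determine the same function, their outputs agree. An exchange of slots only renames cells and permutes identically distributed coins.
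\end{proof}

We may therefore take expectations in any pointwise linear inequality whose terms are all determined by one probe. By Lemma~\ref{lem:work}, $400h<m/2$ cells suffice for every such inequality below. Sums over the rounds $j$ are formed only after taking expectations.

Write $\E_v$ and $\Prb_v$ for a node assigned the vertex $v$. Let $f$ be a local function of two nodes with assigned vertices. Identifying the root edge with the cell of slot $*$ gives
\begin{equation}\label{eq:transport}
 \sum_v\E_v[\ind{*\text{ active}}f(\text{node},\text{child of }*)]
 =\sum_v\E_v[\ind{*\text{ active}}f(\text{child of }*,\text{node})],
\end{equation}
because both sides equal the mean of $f$ at the two ends of a randomly oriented root edge. In particular, the mean reward of a root with parameter $j$ is
\begin{equation}\label{eq:muj}
 \mu_j=\sum_u\E_u\min\{L^j,H^{j+1}_*,h\}=\sum_v\E_v\min\{H^{j+1},L^j_*,h\}.
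\end{equation}

\subsection{Short computations}

\begin{lemma}[Multiplicative switching]\label{lem:switch}
Suppose a program with fresh coins and at most $2^s$ states per position reads $B$ elements of an $m$-element set, where $s\ge10\log m$ and $Bs\le m/\log^3m$. Let $P$ and $P'$ be the laws of its final state under sampling without and with replacement. Then every event $\mathcal E$ satisfies
\[
 P(\mathcal E)\le(1+O(1/\log m))P'(\mathcal E)+m^{-8}.
\]
\end{lemma}
\begin{proof}
Sample without replacement. Before each read, discard the runs whose current state has surviving mass below $2^{-2s}$. This loses mass at most $B2^{-s}\le m^{-9}$. Let $P_t(z)$ be the surviving mass of state $z$ after $t$ reads, and let $P'_t$ be the state law with replacement.

Condition on surviving in state $z$, and let $q_e$ be the probability that $e$ has been read. Write $\mathsf H$ for binary entropy in nats. The set of read elements has conditional entropy at least $m\mathsf H(t/m)-\ln(m+1)-2s\ln2$ and at most $\sum_e\mathsf H(q_e)$. Since $\sum_eq_e=t$, Pinsker's inequality gives
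\[
 2\sum_e(q_e-t/m)^2\le m\mathsf H(t/m)-\sum_e\mathsf H(q_e)\le2s .
\]
The next element is $e$ with probability $(1-q_e)/(m-t)$, which we write as $(1+u_e)/m$. Then $\sum_eu_e=0$, $u_e\le2B/m$, and $\sum_eu_e^2\le4s$.

Take $r=\log^2m$. As $ru_e\le1$, we have $(1+u_e)^r\le1+ru_e+r^2u_e^2$, whose average over $e$ is at most $1+4r^2s/m$. By joint convexity of $p^rq^{1-r}$, the sum $\sum_zP_t(z)^rP'_t(z)^{1-r}$ grows by at most this factor per read. H\"older's inequality now yields
\[
 P(\mathcal E)\le e^{4rsB/m}P'(\mathcal E)^{1-1/r}+m^{-9}.
\]
Treating the cases $P'(\mathcal E)\ge m^{-9}$ and $P'(\mathcal E)<m^{-9}$ separately finishes the proof.
\end{proof}

On a fixed graph, a constant number of filter runs read $O(m/\Lambda^6)$ edges. They have $2^{O(\Lambda^2)}$ states, since at most $2m$ vertices are not isolated. The lemma therefore applies to them. Define, in random order,
\[
 a(G)=\sum_v\Prb_v\{A<\infty\}.
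\]

\begin{corollary}\label{cor:filter}
In the filtered mode, $a(G)\le320\mu_A+1$, and every vertex $u$ satisfies
\[
 \E_u[\ind{A=\infty}\min\{A_*,h_0\}]\le\Gamma^3 .
\]
\end{corollary}
\begin{proof}
Isolated vertices have $A=\infty$, so the first bound follows from Proposition~\ref{prop:filter} and Lemma~\ref{lem:switch}. Under independent samples, $\Prb\{A(w)>2^i\}\le\Gamma p_i(w)$. Also $\min\{A,h_0\}\le2\sum_{i\le I}2^i\ind{A>2^i}$. The second expectation is then at most
\[
 2\Gamma^2p_I(u)\sum_{i\le I}\ell_i(u)\le2\Gamma^2y(u)\le6\Gamma^2/\epsilon .
\]
Applying Lemma~\ref{lem:switch} to its $h_0$ tail events gives $12\Gamma^2/\epsilon+1\le\Gamma^3$ in random order.
\end{proof}

\section{The matching proxy in random order}

Let $\mu(G)=(D+1)^{-1}\sum_{j=0}^D\mu_j$ be the mean reward of a root. We compare it with $\nu$ using two lemmas. The first charges an early death to the reward.

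\begin{lemma}[Deaths earn reward]\label{lem:death}
Let $X$ be $H^j$ or $L^j$, and let $T=\ruin(X_1,X_2,\ldots)$. Let $Y\in\{0,\ldots,h\}$ be determined by at most $20h$ cells. Suppose $Y$ ignores slot $*$ and does not decrease when a slot is switched off. Then
\[
 \Prb_v\{T\le Y\}\le280\,\E_v\min\{T,Y,X_*\}.
\]
\end{lemma}
\begin{proof}
Let $S_t=X_1+\dots+X_t$. Draw $\theta$ uniformly from $[1/4,1/2]$, and put $\tau=\min\{t:S_t>\theta t\}\le T$. If $\tau<\infty$, then $\sum_{b\le\tau}\min\{X_b/\tau,1\}\ge1/4$. Therefore
\[
 \Prb_v\{T\le Y\}\le4\sum_{b\le h}\E_v\bigl[\ind{b\le\tau\le Y}\min\{X_b/\tau,1\}\bigr].
\]
In term $b$, replace $Y$ by its value with slot $b$ off. This does not decrease the term. Next exchange slots $b$ and $*$. The result ignores slot $b$, so its mean is twice its mean restricted to the event that $b$ is off. Put $x=X_*$ and
$\tau_b=\min\{t:S_t+x\ind{t\ge b}>\theta t\}\le\tau$. We obtain
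\[
 \Prb_v\{T\le Y\}\le8\,\E_v[Z],\qquad
 Z=\sum_b\ind{b\le\tau_b\le Y}\min\{x/\tau_b,1\}.
\]

Clearly $Z\le\min\{T,Y\}$. It remains to show that the average of $Z$ over $\theta$ is at most $35x$, and we may assume $0<x<\infty$. The terms with $b\le x$ contribute at most $x$. Those with $\tau_b>\tau/2$ contribute at most $2x$.

Group the other terms by the $i$ with $2^i\le\tau_b<2^{i+1}$. A group contributes at most $2x$. If it is nonempty, then $2^{i+1}>x$ and $\tau\ge2^{i+1}$. With $M_i=\max\{S_t/t:2^i\le t<2^{i+1}\}$, this forces $M_i\le\theta<M_i+x2^{-i}$, an event of probability at most $4x2^{-i}$. The groups thus contribute on average at most $\sum_{2^i>x/2}8x^22^{-i}\le32x$.
\end{proof}

The second lemma bounds the total effect of all decreases of $R^j$ past a given time.

\begin{lemma}[Total decrease]\label{lem:decrease}
Let $1\le t\le h$, and let $\mathcal A$ be an event determined by the node's own filter lifetime. Then
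\[
 \sum_{j\ge0}\Prb_v\{\mathcal A,\ L^j_*\ge t/K,\ R^{j+2}<t\le R^{j+1}\}\le\frac{2K}t\,\Prb_v(\mathcal A).
\]
\end{lemma}
\begin{proof}
For $b\le t$ put $X^j_b=\min\{L^j_b,t\}$, and let $S^j=\sum_{b\le t}X^j_b$. In round $j$, call $b$ \emph{large} if $X^j_b\ge t/K$. Call it \emph{removable} if the other $t-1$ entries, in their order, cause no ruin. Let $Z^j$ count the slots that are large and removable in round $j$ and not removable in round $j+1$. By Lemma~\ref{lem:probe}, the $j$th probability in the statement is $\E_v[\mathbf 1_{\mathcal A}Z^j]/t$.

If some slot is removable, then $S^j\le2t$. If $S^j\le2t$, at most $2K$ slots are large. Define
\[
 \psi^j=\begin{cases}\text{the number of large slots that are not removable},&S^j\le2t,\\ 2K,&S^j>2t.\end{cases}
\]
By~\eqref{eq:mono}, $S^j$ does not decrease with $j$, large slots stay large, and nonremovable slots stay nonremovable. Hence $Z^j\le\psi^{j+1}-\psi^j$. These three quantities are determined by one probe, which abandons a round once its sum exceeds $2t$. Multiply by $\mathbf 1_{\mathcal A}$, take expectations, and sum over $j$, using $0\le\psi^j\le2K$.
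\end{proof}

\begin{proposition}[Matching proxy]\label{prop:proxy}
In both modes $\mu(G)\le4\nu$. For an absolute constant $C_0$, we have $\nu\le C_0(\mu(G)+a(G))$ in the filtered mode and $\nu\le C_0K\mu(G)$ in the plain mode.
\end{proposition}
\begin{proof}
Write $\mu=\mu(G)$ and $a=a(G)$. Let $W$ be the set of $2\nu$ endpoints of a maximum matching.

\emph{Upper bound.} The event $L^j\ge t$ depends only on the slots before $t$. Exchanging slots $t$ and $*$, and using $H^{j+1}\le H^j$, gives
\[
 \Prb_u\{L^j\ge t,\ H^{j+1}_*\ge t\}\le\Prb_u\{L^j\ge t,\ H^j_t\ge t\}\le\Prb_u\{L^j=t\}.
\]
Likewise $\Prb_v\{H^{j+1}\ge t,\ L^j_*\ge t\}\le\Prb_v\{R^{j+1}=t\}$. Summing over $t\le h$, each vertex contributes at most one to each sum in~\eqref{eq:muj}. Every edge meets $W$, so $\mu_j\le2|W|=4\nu$.

\emph{Progress of $L^j$.} Define
\[
 \nxt(t)=\begin{cases}\min\{h,\max\{2t,\min\{Kt,h_1\}\}\}&\text{in the filtered mode},\\
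 \min\{h,Kt\}&\text{in the plain mode}.\end{cases}
\]
Let $\Phi(t)$ be the number of applications of $\nxt$ needed to reach $h$ from $\min\{t,h\}$. It is nonincreasing and at most $N_0$. Put $Y^j=\ind{A=\infty}\nxt(L^j)$. If $\nxt(L^j)<L^{j+1}\le h$, then $\Phi$ drops by at least one. Thus
\[
 \ind{L^{j+1}\le h}\le\ind{A<\infty}+\Phi(L^j)-\Phi(L^{j+1})+\ind{L^{j+1}\le Y^j}.
\]
Take expectations and apply Lemma~\ref{lem:death}. This gives
\begin{equation}\label{eq:progress}
 \sum_{j=1}^D\sum_{u\in W}\Prb_u\{L^j\le h\}\le Da+2\nu N_0+280\,\Xi,\qquad
 \Xi=\sum_{j<D}\sum_{u\in W}\E_u\min\{L^{j+1},Y^j,H^{j+1}_*\}.
\end{equation}

In the plain mode, \eqref{eq:muj} gives $\Xi\le K(D+1)\mu$. In the filtered mode, regard the minimum in $\Xi$ as the number of positive integers $t$ not exceeding any of its arguments. Each such $t$ satisfies one of the following.
\begin{enumerate}[label=(\roman*)]
\item $t\le2L^j$.
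\item $t\le H^{j+2}_*$.
\item $A=\infty$ and $\Gamma^4t\le\min\{A_*,h_0\}$.
\item $t\le A_*<\Gamma^4t$, \ $L^j\ge t/K$, \ and $R^{j+2}_*<t\le R^{j+1}_*$.
\end{enumerate}
Indeed, if (i) fails, then $t\le\min\{KL^j,h_1\}$, and the failure of (ii) and (iii) then gives (iv).

By~\eqref{eq:muj}, cases (i) and (ii) contribute at most $\sum_{j<D}(2\mu_j+\mu_{j+1})\le3(D+1)\mu$ to $\Xi$. By Corollary~\ref{cor:filter}, case (iii) contributes at most $2\nu D/\Gamma$. For case (iv), extend the sum to all $u$, exchange the two endpoints by~\eqref{eq:transport}, and apply Lemma~\ref{lem:decrease}. The contribution is at most
\[
 \sum_v\sum_{t\le h}\frac{2K}t\Prb_v\{t\le A<\Gamma^4t\}\le2K(1+4\ln\Gamma)\,a\le10Da .
\]
Let $\rho=\mu+a$ in the filtered mode and $\rho=K\mu$ in the plain mode, where $a=0$. Since $D\ge100N_0$, \eqref{eq:progress} becomes
\begin{equation}\label{eq:left}
 \frac1D\sum_{j=1}^D\sum_{u\in W}\Prb_u\{L^j\le h\}\le\frac\nu{10}+O(\rho).
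\end{equation}

\emph{Surviving matching edges.} Lemma~\ref{lem:death} with $T=R^{j+1}$ and $Y=\min\{A,h\}$ gives
\begin{equation}\label{eq:right}
 \sum_v\Prb_v\{H^{j+1}\le h\}\le a+280\mu_j .
\end{equation}
Orient each matching edge as $(u,v)$. It is the oriented root edge with probability $1/(2m)$. By inspecting the root cell last, we see that this happens together with $L^j(u)\le h$ with probability at most $\Prb_u\{L^j\le h\}/m$. The same holds for $H^{j+1}(v)$. If both lifetimes exceed $h$, the reward is $h$. Therefore
\[
 \frac{2m}h\mu_j\ge\nu-2\sum_{u\in W}\Prb_u\{L^j\le h\}-2\sum_v\Prb_v\{H^{j+1}\le h\}.
\]
Average over $1\le j\le D$. By~\eqref{eq:left}, \eqref{eq:right}, and $m/h=O(1)$, we get $\nu=O(\rho)$.
\end{proof}

\section{Estimation, unknown length, and space}\label{sec:estimate}

\begin{lemma}[Counting roots]\label{lem:count}
Reveal rewards $Q_1,Q_2,\ldots\in[1,q]$ until their sum reaches $q$. Let $N$ be their number, and let $e_i$ be the conditional mean of $Q_i$ given the past.
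\begin{enumerate}[label=(\alph*)]
\item If always $e_i\le\mu_+$, then $\Prb\{q/N>100\mu_+\}\le0.01$.
\item For every $\mu_->0$, $\Prb\{q/N<\mu_-/200\text{ and }e_i\ge\mu_-\text{ for all }i\le N\}\le0.01$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the first $\min\{N,\lfloor q/(100\mu_+)\rfloor\}$ rewards have expected sum at most $q/100$. For (b), $\E\sum_{i\le N}e_i=\E\sum_{i\le N}Q_i\le2q$, while the event forces $\sum_{i\le N}e_i>200q$. Apply Markov's inequality in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Suppose first that we know $\bar m$ with $2\bar m\le m<4\bar m$. Run consecutive roots until their rewards sum to at least $h$. Let $Z$ be $h$ divided by their number. This reads at most $42h\le m/400$ edges. Given the past, each root runs on a uniform permutation of the unread graph $G'$, which has at least $\bar m$ edges. Its conditional mean is therefore $\mu(G')$, and Proposition~\ref{prop:proxy} applies to $G'$.

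By Lemma~\ref{lem:count}(a), $Z\le400\nu$ with probability at least $0.99$. By Markov's inequality, with probability at least $0.99$ all the graphs $G'$ retain half of a fixed maximum matching. In the plain mode, Lemma~\ref{lem:count}(b) then gives $Z=\Omega(\nu/K)$, except with further probability $0.01$. In that mode put $Z_A=0$.

In the filtered mode, also run consecutive filter roots, in parallel on the same edges, until their rewards sum to at least $2h_0$. Let $Z_A$ be $2\epsilon h_0$ divided by their number. This reads $O(h_0)$ edges. Lemmas~\ref{lem:count} and~\ref{lem:switch} show that, with probability at least $0.97$,
\[
 \mu_A/200\le Z_A\le100\mu_A\le600\nu .
\]
As edges are read, $a(G')$ is a nonnegative martingale. Indeed, it is the conditional expectation of the number of vertices that get $A<\infty$ when each filter reads the stream backwards from its end. So with probability at least $0.99$ we have $a(G')\le100a(G)$ throughout. Every root then has conditional mean at least $\nu/(2C_0)-100a(G)$. If this is at least $\nu/(4C_0)$, Lemma~\ref{lem:count}(b) gives $Z=\Omega(\nu)$, except with probability $0.01$. Otherwise $a(G)=\Omega(\nu)$, and Corollary~\ref{cor:filter} gives $Z_A+1=\Omega(\nu)$.

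Output $\max\{1,\lfloor(Z+Z_A)/1000\rfloor\}$. With probability at least $0.9$ this is at most $\nu$, and it is $\Omega(\nu)$ in the filtered mode and $\Omega(\nu/K)$ in the plain mode.

For unknown $m$, run the instance $\bar m=2^i$ on positions $2^i+1,\ldots,2^{i+1}$, and save its answer at position $2^{i+1}$. Instances below the constant threshold on $\bar m$ answer $1$, which is also the initial saved answer. Return the last saved answer, or $0$ on an empty stream. The last instance satisfies $2\bar m\le m<4\bar m$. Its positions depend only on $m$, so its edges are distributed as a prefix of a uniform permutation.

Use the filtered mode if $\alpha\le\log n$. Otherwise use the plain mode, with $K$ a small constant multiple of $\alpha$. Lemma~\ref{lem:work} gives the space bound. There are $O(m)$ reads and steps in total, and each costs $O(\log n)$ operations including random bits.
\end{proof}

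\section{The lower bound}

Notation in this section is independent of that in Sections~\ref{sec:sampler}--\ref{sec:estimate}. Put $\delta=1/200$, and let $n$ be large.

\subsection{Two kernels that agree on narrow trees}

For an integer $k\ge1$ let $\gamma=1/(1000k\alpha)$ and $g=20/\gamma^2$. Let $\xi$ take the values $0,1,2$ with probabilities $1-2\gamma,\gamma,\gamma$. Define
\[
 \phi(0)=1,\qquad\phi(1)=-2(1-2\gamma)/\gamma,\qquad\phi(2)=(1-2\gamma)/\gamma .
\]
Then $\E[\phi(\xi)]=\E[\xi\phi(\xi)]=0$ and $\phi^2\le g/5$. For $\beta\in\{0,1\}$ define symmetric kernels $w^\beta_j$ on $\{0,1,2\}^j$ by $w^\beta_0=\beta$ and
\begin{equation}\label{eq:kernel}
 w^\beta_j\bigl((\xi,a),(\xi',a')\bigr)=\frac{\xi+\xi'}5+\frac{\phi(\xi)\phi(\xi')}g\,w^\beta_{j-1}(a,a').
\end{equation}
By induction, $0\le w^\beta_j\le1$ and $w^\beta_j(\mathbf 0,\mathbf 0)=\beta g^{-j}$. Give each vertex $v$ an independent \emph{type} $\sigma_v$, whose coordinates are independent copies of $\xi$. For a forest $F$ put $w^\beta_j(F)=\prod_{uv\in F}w^\beta_j(\sigma_u,\sigma_v)$.

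A graph has \emph{pathwidth} less than $p$ if its vertices can be given intervals so that adjacent vertices have intersecting intervals and no point lies in more than $p$ intervals. Pathwidth does not increase under taking minors, and the complete binary tree of height $j$ has pathwidth $\lceil j/2\rceil$; see~\cite{EST}.

\begin{lemma}[Tree densities]\label{lem:trees}
Let $F$ be a forest.
\begin{enumerate}[label=(\alph*)]
\item If $F$ has pathwidth less than $j/2$, then $\E[w^0_j(F)]=\E[w^1_j(F)]$.
\item If $F$ has at most $i\le j$ edges, then $\E[w^\beta_j(F)\mid\sigma_v]$ depends only on the first $i$ coordinates of $\sigma_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Expanding~\eqref{eq:kernel} gives $w^\beta_j(F)=\sum_{H\subseteq F}c_H\,w^\beta_{j-1}(H)$, where $H$ ranges over edge sets and
\[
 c_H=\prod_{uv\in H}\frac{\phi(\xi_u)\phi(\xi_v)}g\prod_{uv\in F\setminus H}\frac{\xi_u+\xi_v}5
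\]
depends only on the first coordinates. If a leaf $u$ of $H$ has degree at most two in $F$, then $c_H$ is $\phi(\xi_u)$ times an affine function of $\xi_u$. Its mean over $\xi_u$ is then zero.

For (a), let $T_0$ be an edge, and obtain $T_j$ by attaching two new leaves to every leaf of $T_{j-1}$. We claim that if the means differ, then $F$ contains a subdivision of $T_j$. This is clear for $j=0$. For $j\ge1$, some $H$ has $\E[c_H]\ne0$ and different means at level $j-1$. So $H$ contains a subdivision of $T_{j-1}$. Prolong it inside $H$ until its leaves are leaves of $H$. Each of them has two further neighbors in $F$, all new and distinct because $F$ is a forest. This proves the claim, and $T_j$ contains the complete binary tree of height $j$.

For (b), use induction on $i$. If $F$ is nonempty, it has a leaf other than $v$, so the term $H=F$ vanishes. Every other $H$ has at most $i-1$ edges.
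\end{proof}

A \emph{trial} is a uniform pair $uv$ among the $N=\binom n2$ pairs, with a label that is $1$ with probability $w^\beta_k(\sigma_u,\sigma_v)$ and $0$ otherwise. We use $J=\lceil n^{6\delta}\rceil$ \emph{epochs} of $B=\lceil n^{1-5\delta}\rceil$ trials each. The trials are independent given the types $\sigma$.

\begin{proposition}[Indistinguishability]\label{prop:indist}
Suppose $g^k\le n^\delta$, $1\le b\le\log n$, and $k\ge2410b+50$. Let a deterministic program with at most $2^s$ states per position, where $s=b\log n$, read the $JB$ trials. Then the laws of its final state for $\beta=0$ and $\beta=1$ have total variation distance $o(1)$.
\end{proposition}

The next three subsections prove this. Write $\sigma_v=(x_v,\omega_v)$, where $x_v$ consists of the first $50$ coordinates. The probability of given labels on a forest $F$ is a signed sum of the products $w^\beta_k(H)$ over $H\subseteq F$. For fixed $x$, each value of $w^\beta_k$ is an affine function of the corresponding value of $w^\beta_{k-50}$, with coefficients independent of $\beta$. Lemma~\ref{lem:trees}(a) therefore implies:
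\begin{itemize}
\item[$(\star)$] For every $x$, the probability of given labels on a forest of pathwidth less than $1205b$, averaged over $\omega$, does not depend on $\beta$.
\end{itemize}

\subsection{Fixed trials and spread remainders}

Call a sequence of trials \emph{sparse} if its pairs are distinct and form a forest whose components have at most $50$ edges. An epoch contains a cycle or a repeated pair with probability $O((B/n)^2)$. It contains a tree with $51$ edges with probability $O(n(B/n)^{51})$. Thus all epochs are sparse with probability $1-o(1)$. Let $\mu$ denote the law of a sequence of trials, of any given length, with $\sigma$ averaged out. By $(\star)$, on sparse sequences it does not depend on $\beta$.

Fix an epoch and two states $z,z'$. Let $\mathcal A$ be the set of sparse inputs that lead from $z$ to $z'$ in that epoch. While $\mu(\mathcal A)\ge2^{-3s}$, do the following. Choose positions $I\subseteq[B]$ and trials at these positions to maximize $\mu(A)n^{-\delta|I|}$, where $A$ is the set of their completions to a member of $\mathcal A$. Remove from $\mathcal A$ all inputs that have these trials at $I$. The removed inputs form a \emph{class}, with \emph{fixed trials} at $I$ and \emph{remainder} $A$.

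Comparison with $I=\varnothing$ shows that $\mu(A)\ge2^{-3s}$ and $|I|\le600b$. There are at most $J2^{2s}(2BN+1)^{600b}=2^{O(s)}$ classes in all. With probability $1-o(1)-J2^{-s}=1-o(1)$, the input of every epoch lies in a class for the states actually visited.

Let $Y$ be the sequence of pairs of a sample from $\mu$ conditioned on $A$. Given $\sigma$, the trials are independent and each value has probability at most $1/N$. By maximality, $Y$ therefore has $i$ prescribed pairs at $i$ prescribed positions with probability at most $(2n^\delta/N)^i$. So every set $Z$ of pairs satisfies
\begin{equation}\label{eq:spread}
 \Prb\{Z\subseteq Y\}\le p^{|Z|},\qquad p=2n^\delta B/N,\qquad\theta:=np=\Theta(n^{-4\delta}).
\end{equation}

Let $f^\beta(x,\omega)$ be the probability of $A$ given the types. By $(\star)$, the average $\bar f(x)=\E_\omega f^\beta(x,\omega)$ does not depend on $\beta$. The next lemma says that a remainder carries almost no information about $\omega$.

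\begin{lemma}[Remainders]\label{lem:remainder}
With probability $1-o(1)$ over $x$, every class and both values of $\beta$ satisfy
\[
 \bar f(x)\ge2^{-3s-1},\qquad
 \Prb_\omega\bigl\{|f^\beta(x,\omega)/\bar f(x)-1|>n^{-10\delta}\bigr\}\le\exp(-n^{7\delta}).
\]
\end{lemma}

We use the orthogonal decomposition of a function on a product space. The noise operator $T_\rho$ multiplies each component on $i$ coordinates by $\rho^i$. The general hypercontractivity theorem~\cite[Chapter~10]{OD} implies the following. If every atom of every factor has probability at least $\lambda$, $q>2$, and $0\le\rho\le\sqrt{\lambda/q}$, then
\[
 \|T_\rho F\|_q\le\|F\|_2\qquad\text{and}\qquad\|T_\rho F\|_2\le\|F\|_{q/(q-1)} .
\]
Our factors are the $2n$ variables $x_v,\omega_v$, and $\lambda=\gamma^k\ge n^{-\delta/2}$.

\begin{proof}[Proof of Lemma~\ref{lem:remainder}]
Fix a class and $\beta$. Put $q=n^{\delta/2}$, $q_1=n^{7\delta}$, and
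\[
 F=\frac{f^\beta}{\mu(A)},\qquad a(Y)=\Prb(A\mid Y),\qquad F_Y(\sigma)=\frac{\Prb(A\mid Y,\sigma)}{a(Y)} .
\]
Expectations over $Y$ are conditioned on $A$. Then $F=\E_YF_Y$, $\E_\sigma F_Y=1$, $0\le F_Y\le1/a(Y)$, and $\E_Y[1/a(Y)]\le2^{3s}$. Write $F_{P,R}$ for the component on the variables $(x_v)_{v\in P}$ and $(\omega_v)_{v\in R}$, and let $S=P\cup R$. Hypercontractivity gives
\begin{equation}\label{eq:level}
 \sum_{P,R}n^{-\delta(|P|+|R|)}\,\E_Y\|(F_Y)_{P,R}\|_2^2\le\E_Y[a(Y)^{-2/q}]\le2^{6s/q}\le2 .
\end{equation}

\emph{Vanishing components.} The function $F_Y$ is a sum, over labelings, of products over the trees of $Y$. Let $\mathcal E_{S,R}$ be the event that $Y$ covers $S$ and connects every vertex of $R$ to another vertex of $S$. By Lemma~\ref{lem:trees}(b), $(F_Y)_{P,R}=0$ unless this event holds. Cauchy--Schwarz gives
\begin{equation}\label{eq:cs}
 \|F_{P,R}\|_2^2\le\Prb(\mathcal E_{S,R})\,\E_Y\|(F_Y)_{P,R}\|_2^2 .
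\end{equation}

Let $j=|S|\le\sqrt n$. We bound $\Prb(\mathcal E_{S,R})$ by summing~\eqref{eq:spread} over witnesses. The trees of $Y$ partition $S$. A part of size one is witnessed by an edge, with total weight at most $\theta$. A part of size $l\ge2$ is witnessed by a tree with at most $50$ edges, with total weight at most $C_1p^{l-1}$ for an absolute constant $C_1\ge1$. If $i$ vertices are not the least in their parts, then $i\ge|R|/2$ and at least $j-2i$ parts have size one. For each set of $i$ such vertices there are at most $j^i$ partitions. Since $C_1jp/\theta^2\le n^{-1/3}$,
\begin{equation}\label{eq:witness}
 \Prb(\mathcal E_{S,R})\le2^j\max_{i\ge|R|/2}(C_1jp)^i\theta^{j-2i}\le n^{-3\delta|S|-|R|/6}.
\end{equation}
For larger $S$, repeatedly choose an edge at the first uncovered vertex of $S$. This gives $\Prb(\mathcal E_{S,R})\le\theta^{|S|/2}$.

\emph{Concentration.} Write $F=1+F^{(1)}+F^{(2)}+F^{(3)}$. Here $F^{(3)}$ collects the components with $|S|>\sqrt n$. Among the other nonconstant components, $F^{(1)}$ collects those with $R=\varnothing$ and $F^{(2)}$ the rest. By~\eqref{eq:cs},
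\[
 \|F^{(3)}\|_2^2\le\theta^{\sqrt n/2}2^{3s}\le e^{-\sqrt n}.
\]
By~\eqref{eq:level}--\eqref{eq:witness}, the sum of $n^{\delta|P|+8\delta|R|}\|F_{P,R}\|_2^2$ is at most $2n^{-\delta}$ over the components of $F^{(1)}$. Over those of $F^{(2)}$ it is at most $2n^{9\delta-1/6}\le2n^{-24\delta}$.

Apply hypercontractivity in $\omega$ with exponent $q_1$ and $\rho^2=n^{-8\delta}$, and in $x$ with exponent $q$ and $\rho^2=n^{-\delta}$. The two combine by the triangle inequality, because noise in $x$ is an averaging operator. We get
\[
 \|F^{(1)}\|_q\le2n^{-\delta/2},\qquad
 \bigl\|\,\|F^{(2)}\|_{L^{q_1}(\omega)}\bigr\|_{L^q(x)}\le2n^{-12\delta}.
\]
By Markov's inequality, outside a set of $x$ of probability $3e^{-q}$,
\[
 |F^{(1)}(x)|\le\tfrac14,\qquad\|F^{(2)}(x,\cdot)\|_{q_1}\le6n^{-12\delta},\qquad
 \|F^{(3)}(x,\cdot)\|_2^2\le e^{-\sqrt n/2}.
\]
For such $x$ we have $\E_\omega F\ge1/2$ and $F-\E_\omega F=F^{(2)}+F^{(3)}-\E_\omega F^{(3)}$. Markov's inequality in $\omega$ bounds the probability in the lemma by $(24n^{-2\delta})^{q_1}+16n^{20\delta}e^{-\sqrt n/2}\le e^{-q_1}$. A union bound over the $2^{O(s)}$ classes finishes the proof.
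\end{proof}

\subsection{The fixed trials have small pathwidth}

Let $\calF_t$ be the set of fixed pairs of the class visited in epoch $t$. It is empty if the input lies in no class. Let $\calF$ be the multigraph formed by all the $\calF_t$.

\begin{lemma}[Pathwidth]\label{lem:width}
With probability $1-o(1)$, $\calF$ is a forest of pathwidth less than $1205b$.
\end{lemma}
\begin{proof}
Fix $\beta$ and $\sigma$, so that the epochs are independent. Let $Z_t$ be the state after epoch $t$. Let $U_t$ be the vertex set of $\calF_1\cup\dots\cup\calF_t$. Then $|U_J|\le1200bJ\le n^{0.04}$.

\emph{Lists.} Let $\calL(t,z)$ be the set of vertices that, given $Z_t=z$, occur in a later $\calF_{t'}$ with probability at least $n^{-0.1}$. It has at most $n^{0.14}$ members. Given $Z_t$, the future is independent of $U_t$. So, except with probability $Jn^{0.04}n^{-0.1}=o(1)$, for all $t$ every vertex of $U_t$ that occurs again lies in $\calL(t,Z_t)$.

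\emph{Links.} Fix a set $\calL$ of at most $n^{0.14}$ vertices. A trial of epoch $t$ is an \emph{$\calL$-link} if the earlier trials of that epoch are sparse and connect each of its endpoints to $U_{t-1}\cup\calL$, possibly by an empty path. Given the past, this has probability at most $(102n^{0.14})^2/N\le n^{-1.7}$. Hence there are $r$ or more $\calL$-links with probability at most $(JBn^{-1.7})^r\le n^{-r/2}$.

Take $r=\lceil4b\rceil$ and a union bound over the $J2^s$ lists. With probability $1-o(1)$, every list $\calL$ has fewer than $r$ links, there is no $\varnothing$-link, and every epoch is sparse. Assume these events.

\emph{The decomposition.} A component of epoch $t$ that contains $a$ vertices of $U_{t-1}\cup\calL$ contains at least $a-1$ $\calL$-links. In particular, it contains at most one vertex of $U_{t-1}$. Thus $\calF$ is a forest. Each of its trees $T$ starts as a component of some $\calF_t$, and it grows by components of later $\calF_{t'}$, each attached at exactly one old vertex. These pieces lie in different components of their epochs. For every list $\calL$, all but one of the vertices of $T$ in $\calL$ are therefore paid for by distinct $\calL$-links. So $T$ has at most $r\le5b$ vertices in $\calL$.

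Give each vertex of $T$ the interval from its first to its last epoch in $\calF$. A vertex whose interval contains $t$ lies in $\calF_t$ or in $\calL(t,Z_t)$. There are at most $1200b+5b$ such vertices. The pathwidth of a forest is the maximum over its trees.
\end{proof}

\subsection{Comparing transcripts}

\begin{proof}[Proof of Proposition~\ref{prop:indist}]
The \emph{transcript} $\Pi$ is the sequence of the $J$ visited classes. It determines the final state. Fix $x$ as in Lemma~\ref{lem:remainder} and a transcript that satisfies Lemma~\ref{lem:width}. Let $W^\beta(x,\omega)$ be the probability of its fixed trials given the types, and let $f^\beta_t$ belong to its $t$th class. Then
\[
 \Prb^\beta(\Pi\mid x)=\E_\omega\Bigl[W^\beta\prod_{t\le J}f^\beta_t\Bigr].
\]
The product $\prod_tf^\beta_t/\bar f_t$ is $1+o(1)$ outside a set of $\omega$ of probability $J\exp(-n^{7\delta})$. It is always at most $2^{(3s+1)J}$. The function $W^\beta$ depends on at most $1200bJ$ types, so $W^\beta\le\lambda^{-1200bJ}\E_\omega W^\beta$. Since $sJ=o(n^{7\delta})$, the exceptional set is negligible, and
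\[
 \Prb^\beta(\Pi\mid x)=(1+o(1))\,\E_\omega[W^\beta]\prod_t\bar f_t(x)
\]
uniformly in $x$ and $\Pi$. By $(\star)$, $\E_\omega W^0=\E_\omega W^1$. The pairs $(x,\Pi)$ considered have total probability $1-o(1)$ for each $\beta$, which proves the proposition.
\end{proof}

\subsection{Reduction to random-order streams}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
It suffices to treat graphs with at most $3n$ vertices. Take
\[
 k=\left\lfloor\frac{\delta\log n}{3\log(\alpha\log n)}\right\rfloor,\qquad b=\frac k{2500}.
\]
For large $n$ we have $g\le(\alpha\log n)^3$, so $g^k\le n^\delta$. If $c$ is small enough, then $k\ge5000$. The hypotheses of Proposition~\ref{prop:indist} hold. Suppose an $\alpha$-estimator has at most $2^{b\log n}$ memory states.

Draw $M=JB$ trials with pairs sampled \emph{without} replacement. Independently draw a uniform sequence of $M$ distinct edges of a copy of $K_{\lceil M/n\rceil,n}$ on new vertices. At position $i$, feed the estimator the $i$th pair if its label is $1$, and the $i$th auxiliary edge otherwise. The resulting sequence is exchangeable and has $M$ distinct entries. It is therefore a simple graph with exactly $M$ edges in uniformly random order.

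If $\beta=0$, the vertices of nonzero type and the small auxiliary side form a vertex cover. With probability $1-o(1)$ its size is at most $4k\gamma n+\lceil M/n\rceil<n/(100\alpha)$.

If $\beta=1$, then with probability $1-o(1)$ at least $n/2$ vertices have type $\mathbf 0$. Match them greedily. While the matching has fewer than $n/100$ edges, each trial enlarges it with conditional probability at least $g^{-k}/5$. Since $M\ge g^kn$, it reaches size $n/100$ with probability $1-o(1)$.

Comparing the output with $n/(100\alpha)$ thus separates the two cases with advantage $1/3-o(1)$. Fix the estimator's coins and the auxiliary sequence so as to keep this advantage. We obtain a deterministic program on the trials. For each $\sigma$, apply Lemma~\ref{lem:switch} to the $N$ pairs, with the labels generated by fresh coins and with $\max\{b\log n,10\log N\}$ bits of state. Sampling the pairs with replacement changes the acceptance probability by $o(1)$. This contradicts Proposition~\ref{prop:indist}. Hence $\Omega(k\log n)$ bits are necessary.
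\end{proof}

\paragraph{Ratios beyond the theorem.}
For $\alpha<C$ we prove only the lower bound. This paper does not determine the smallest constant factor that can be reached with $O(\log^2n/\log\log n)$ bits.

\end{document}
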